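\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ca{\mathring}
\def\endex{{\hfill$\square$\medskip}}

\begin{document}

\title{Short proofs of the stability and uniqueness of likelihood-based $p$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inference on a scalar parameter in the presence of nuisance parameters can be based on many asymptotically standard normal pivots. DiCiccio, Kuffner, Young and Zaretzki gave conditions under which two such pivots yield $p$-values that agree to error $O_p(n^{-1})$, and under which conditioning on an ancillary statistic leaves the distribution of a pivot unchanged to the same order. We give short proofs of both results, without evaluating the mean or skewness of any pivot. The $p$-values agree because one pivot is almost an increasing function of the other; this argument needs no Edgeworth or Cornish--Fisher expansion. Stability reduces to the variance of a linear form in the score, which also yields a necessary and sufficient condition.
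\end{abstract}

\maketitle

\section{Introduction}

The signed root likelihood ratio statistic and the various Wald and score statistics are equivalent to first order, and two questions arise when they are compared more closely. One is uniqueness: if each statistic is referred to its own sampling distribution, do the resulting $p$-values agree to error $O_p(n^{-1})$, where $n$ is the sample size? The other is stability: is that sampling distribution unchanged, to the same order, by conditioning on an ancillary statistic? DiCiccio, Kuffner, Young and Zaretzki (2015), henceforth DKYZ, gave sufficient conditions for both properties for a general class of pivots, allowing for nuisance parameters. Their Theorem~2 concerns stability and their Theorem~3 uniqueness. The proofs rest on explicit formulae for three cumulants of the pivot, derived both conditionally and unconditionally and then, for uniqueness, substituted into Cornish--Fisher expansions. We show that two simple observations can replace these calculations.

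For stability, we centre the second derivatives of the loglikelihood at their conditional means. The pivot is then the sum of a linear form in the score and a small quadratic term. Conditioning affects the quadratic term only negligibly, and all that has to be computed is the variance of the linear form.

For uniqueness, we note that the conditions of DKYZ make one pivot an increasing function of the other, apart from a remainder of order $n^{-1}$. An increasing function does not alter a $p$-value, and an elementary inequality disposes of the remainder. This proof is independent of the stability result, and it bounds the mean absolute difference of the $p$-values.

\section{Background}

Let $Y=(Y_1,\ldots,Y_n)$ have loglikelihood $L(\theta)$, where $\theta=(\psi,\phi)$ has dimension $d$ and the first component $\psi$ is of interest. Write $M(\psi)$ for the profile loglikelihood and $\hat\psi$ for its maximizer, so that the signed root statistic is $R={\rm sgn}(\hat\psi-\psi)[2\{M(\hat\psi)-M(\psi)\}]^{1/2}$. All probabilities are computed at a fixed true value $\theta$ satisfying the null hypothesis.

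Efron and Hinkley (1978) argued that standardizing by observed information gives approximately conditional inference; see also Skovgaard (1985). Second-order stability of $R$ without nuisance parameters is due to McCullagh (1984) and Severini (1990). DKYZ treated nuisance parameters by extending the method of Severini (2000, Chapter~6). We take from that method the conditional centring of the second derivatives and the relations \eqref{cond} below, and the variance found in our Theorem~1 also appears in the proof of Lemma~2 of DKYZ. Our contribution to stability is the short argument that nothing else needs to be calculated.

The closest precedent for our treatment of uniqueness is Pierce and Bellio (2006). They observed that $R$ and its analogues from adjusted profile likelihoods differ, to second order, by a constant, and so order datasets in the same way. We extend this reasoning from constant to quadratic differences. The device of adding a cubic term to make a quadratic transformation monotone is that of Hall (1992), and the first step of Lemma~1 is a population form of the bound on Spearman's footrule by the number of inversions (Diaconis and Graham (1977)). No result from these papers, or from DKYZ, is needed in our proofs.

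\section{Notation}

We keep the notation and order assumptions of DKYZ. Indices $r,s,t,\ldots$ run over $1,\ldots,d$, with the summation convention, and subscripts on $L$ denote derivatives. Put $\lambda_{rs}=E(L_{rs})$, $\lambda_{rst}=E(L_{rst})$, $\lambda_{rs,t}=E(L_{rs}L_t)$, and $l_r=L_r$, $l_{rs}=L_{rs}-\lambda_{rs}$, $l_{rst}=L_{rst}-\lambda_{rst}$. Let $(\lambda^{rs})$ be the inverse of $(\lambda_{rs})$, and set $\eta=-1/\lambda^{11}$ and $\tau^{rs}=\eta\lambda^{1r}\lambda^{1s}$. The $\lambda$'s with subscripts, $\eta$, and the joint cumulants of the $l$'s are $O(n)$, while $\lambda^{rs}=O(n^{-1})$. The Bartlett identities are
\begin{equation}\label{bartlett}
\begin{gathered}
E(l_r)=0,\qquad E(l_rl_s)=-\lambda_{rs},\qquad \partial\lambda_{rs}/\partial\theta^t=\lambda_{rst}+\lambda_{rs,t},\\
E(l_rl_sl_t)=-\lambda_{rst}-\lambda_{rs,t}-\lambda_{rt,s}-\lambda_{st,r}.
\end{gathered}
\end{equation}

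The pivots under study are $T=S+\rho$, where $\rho=O_p(n^{-1})$ and
\begin{equation}\label{pivot}
S=U+Q,\qquad U=-\eta^{1/2}\lambda^{1r}l_r,\qquad
Q=\eta^{1/2}(\xi^{rst}l_{rs}l_t-\xi^{rs}l_rl_s+\varsigma).
\end{equation}
The constants $\xi^{rst}$ and $\xi^{rs}$ are $O(n^{-2})$. The constant $\varsigma=O(n^{-1})$ is zero in Theorems~2 and~3 of DKYZ; by including it we also cover their extension to adjusted profile likelihood. From the definitions,
\begin{equation}\label{U}
U^2=\tau^{rs}l_rl_s,\qquad E(U^2)=1,\qquad E(Ul_t)=\eta^{1/2}1_{\{t=1\}}.
\end{equation}

Let $z$ be the vector with components $n^{-1/2}l_r$ and $n^{-1/2}l_{rs}$. Then $U$ is linear in $z$ and $Q=n^{-1/2}q(z)$ with $q$ quadratic, the coefficients being bounded in both cases. Recall that the mean of a product is the sum, over all partitions of its factors into blocks, of the product of the joint cumulants of the blocks (McCullagh (1987, Chapter~2)). For components of $z$, a block of size one gives zero and a block of size $j\ge2$ gives $O(n^{1-j/2})$. Hence every moment of $z$ is bounded, and is given to error $O(n^{-1/2})$ by the partitions into pairs.

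A bound in probability on $\rho$ cannot by itself give second-order conclusions. For instance, reversing the sign of $R$ when it exceeds its upper $1/\log n$ quantile is an $O_p(n^{-1})$ perturbation, yet it moves typical $p$-values by $1/\log n$. DKYZ follow the usual conventions that remainders keep their order under expectation and that formal Edgeworth expansions are valid. We state these conventions as explicit conditions. The first is
\begin{equation}
E\{\min(1,|\rho|)\}=O(n^{-1}).\tag{R}
\end{equation}
The second is that, uniformly in $x$ and with $m_k=E(S^k)$,
\begin{equation}
\Pr(T\le x)=\Phi(x)-\Phi'(x)\{m_1+\tfrac12(m_2-1)x+\tfrac16(m_3-3m_1)(x^2-1)\}+O(n^{-1}),\tag{E}
\end{equation}
where $\Phi$ is the standard normal distribution function. This is the one-term Edgeworth expansion written in terms of moments; for the validity of such expansions, see Bhattacharya and Ghosh (1978). For uniqueness we shall need only the much weaker condition that, for some constant $C\ge1$,
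\begin{equation}
\Pr(|T-x|\le h)\le C(h+n^{-1})\quad\text{for all $x$ and all $h\ge0$}.\tag{C}
\end{equation}
Condition (C) follows from (E), because the approximating function in (E) has a bounded derivative.

\section{Stability result for a general pivot}

Let $A$ be ancillary, and let the accent in $\ca E$, $\ca\lambda_{rs}$, and so on indicate conditioning on $A$. The conditional loglikelihood has the same derivatives as $L$, so \eqref{bartlett} also holds conditionally. Put
\[
\Delta_{rs}=\ca E(l_{rs})=\ca\lambda_{rs}-\lambda_{rs},\qquad \ca l_{rs}=l_{rs}-\Delta_{rs},
\]
and let $\ca z$ be $z$ with $\ca l_{rs}$ in place of $l_{rs}$. We make the two assumptions of DKYZ: the joint conditional cumulants of $l_r$ and $\ca l_{rs}$ are $O_p(n)$, and $\partial\Delta_{rs}/\partial\theta^t=O_p(n^{1/2})$. By the first, our description of the moments of $z$ applies to the conditional moments of $\ca z$, with $O_p$ for $O$. Jensen's inequality shows that $\Delta_{rs}$ and $\ca\lambda_{rst}-\lambda_{rst}$ have mean square $O(n)$, and so are $O_p(n^{1/2})$. Subtracting \eqref{bartlett} from its conditional version now gives
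\begin{equation}\label{cond}
\begin{aligned}
\ca E(l_rl_s)&=E(l_rl_s)-\Delta_{rs},\\
\ca E(\ca l_{rs}l_t)&=E(l_{rs}l_t)+O_p(n^{1/2}),\\
\ca E(l_rl_sl_t)&=E(l_rl_sl_t)+O_p(n^{1/2}).
\end{aligned}
\end{equation}

The effect of conditioning turns out to be measured by the single quantity
\[
\delta=\eta(2\xi^{rs1}-\lambda^{1r}\lambda^{1s})\Delta_{rs}=O_p(n^{-1/2}).
\]
Let $\mu_k$ be the $k$th standard normal moment, which is also the number of partitions of $k$ objects into pairs.

\begin{theorem}
For every fixed $k\ge1$,
\begin{equation}\label{moments}
\ca E(S^k)=E(S^k)+\tfrac12k\mu_k\delta+O_p(n^{-1}).
\end{equation}
If {\rm (E)} holds, and also holds given $A$ with conditional moments and error $O_p(n^{-1})$, then, uniformly in $x$,
\begin{equation}\label{stable}
\Pr(T\le x\mid A)=\Pr(T\le x)-\tfrac12\delta x\Phi'(x)+O_p(n^{-1}).
\end{equation}
Thus $T$ is stable to second order if and only if $\delta=O_p(n^{-1})$, and in particular whenever $\xi^{rs1}=\tfrac12\lambda^{1r}\lambda^{1s}$.
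\end{theorem}

\emph{Proof.}
Substituting $l_{rs}=\ca l_{rs}+\Delta_{rs}$ in $Q$ gives
\[
S=U+D+\ca Q,\qquad D=\eta^{1/2}\xi^{rst}\Delta_{rs}l_t,\qquad \ca Q=n^{-1/2}q(\ca z).
\]
Given $A$, the term $D$ is a linear form in the $n^{-1/2}l_t$ with coefficients $O_p(n^{-1/2})$. By the binomial theorem,
\begin{align*}
E(S^k)&=E(U^k)+kE(U^{k-1}Q)+O(n^{-1}),\\
\ca E(S^k)&=\ca E\{(U+D)^k\}+k\ca E(U^{k-1}\ca Q)+O_p(n^{-1}).
\end{align*}

The second terms on the right are $n^{-1/2}$ times the means of one and the same polynomial, evaluated at $z$ and at $\ca z$. Only partitions into pairs therefore matter. No monomial contains two second derivatives, so every pair is of type $(l_r,l_s)$ or $(l_{rs},l_t)$. By \eqref{cond}, the corresponding covariances of $z$ and $\ca z$ differ by $O_p(n^{-1/2})$. The second terms thus agree to error $O_p(n^{-1})$.

The first terms are moments of linear forms in the score. The cumulants of $U$ and the conditional cumulants of $U+D$ vanish at order one, agree to error $O_p(n^{-1})$ at order three by \eqref{cond}, and are $O_p(n^{-1})$ at higher orders. At order two, \eqref{U} and \eqref{cond} give $E(U^2)=1$ and
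\[
\ca E\{(U+D)^2\}=1-\tau^{rs}\Delta_{rs}+2\eta\xi^{rs1}\Delta_{rs}+O_p(n^{-1})=1+\delta+O_p(n^{-1}).
\]
A partition with a block of size three or more carries a factor $O_p(n^{-1/2})$, so it contributes equally to the two $k$th moments, to error $O_p(n^{-1})$. To the same error, the partitions into pairs contribute $\mu_k$ and $\mu_k(1+\delta)^{k/2}$, respectively. This proves \eqref{moments}.

In particular, conditioning adds $\delta$ to $m_2$ and leaves $m_1$ and $m_3$ unchanged, to error $O_p(n^{-1})$. Subtracting the two versions of (E) gives \eqref{stable}.
\endex

The last assertion of the theorem is Theorem~2 of DKYZ; the condition on $\xi^{rs1}$ is announced just before their statement and is the hypothesis of their Lemma~2.

The proof also covers a second-order local ancillary (Cox (1980)), understood to mean that the $j$th derivatives of the loglikelihood $L_A$ of $A$ are $O_p(n^{j/2-1})$ for $j=1,2,3$. The Bartlett identities for $L-L_A$ then give $\ca E(l_r)=O_p(n^{-1/2})$, and they give \eqref{cond} for the conditionally centred scores, with an extra error $O_p(1)$ in the first line. Neither the centring nor the extra error changes any moment in the proof by more than $O_p(n^{-1})$.

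\section{Comparison of $p$-values}

Let $Y'$ be an independent copy of $Y$. For any real function $X$ of $Y$, write $X'$ for the same function of $Y'$. The exact $p$-value based on $X$ is
\[
p_X=\Pr(X'\ge X\mid Y).
\]
Clearly $p_{g(X)}=p_X$ for every strictly increasing $g$. The following lemma shows that a small perturbation of $X$ also has little effect.

\begin{lemma}
If $X$ satisfies {\rm (C)} and $V$ is any real function of $Y$, then
\[
E|p_{X+V}-p_X|\le 4C\,E\{\min(1,|V|)\}+2Cn^{-1}.
\]
\end{lemma}

\emph{Proof.}
The left side is at most the probability that exactly one of the inequalities $X'\ge X$ and $X'+V'\ge X+V$ holds. In that event $|X'-X|\le|V-V'|\le2\max(|V|,|V'|)$. By the symmetry between $Y$ and $Y'$, and then by (C) applied to $X'$ with $Y$ held fixed, the probability is at most
\[
2\Pr(|X'-X|\le2|V|)\le 2E[\min\{1,C(2|V|+n^{-1})\}],
\]
which does not exceed the stated bound.
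\endex

Now let $\breve T=\breve S+\breve\rho$ be a second pivot of the form \eqref{pivot}, with constants $\breve\xi^{rst}$, $\breve\xi^{rs}$ and $\breve\varsigma$.

\begin{theorem}
Suppose that $T$ and $\breve T$ satisfy {\rm (R)} and {\rm (C)}, and that
\begin{align}
\breve\xi^{rst}&=\xi^{rst}+O(n^{-5/2}),\label{first}\\
\breve\xi^{rs}+\breve\xi^{tu}\lambda_{tu}\tau^{rs}&=\xi^{rs}+\xi^{tu}\lambda_{tu}\tau^{rs}+O(n^{-5/2}).\label{second}
\end{align}
Then $E|p_{\breve T}-p_T|=O(n^{-1})$, and hence $p_{\breve T}=p_T+O_p(n^{-1})$.
\end{theorem}

\emph{Proof.}
Put $a=\eta^{1/2}(\breve\varsigma-\varsigma)$ and $c=\eta^{1/2}(\breve\xi^{tu}-\xi^{tu})\lambda_{tu}$, both constants of order $O(n^{-1/2})$. Condition \eqref{second} says that $\eta^{1/2}(\breve\xi^{rs}-\xi^{rs})=-c\tau^{rs}+O(n^{-2})$. Together with \eqref{first} and $\tau^{rs}l_rl_s=U^2$, this gives
\begin{equation}\label{key}
\breve S=S+a+cU^2+e,
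\end{equation}
where $e$ is $n^{-1}$ times a polynomial in $z$ with bounded coefficients. The function
\[
g(x)=a+x+cx^2+c^2x^3
\]
is strictly increasing, since $g'(x)=(1+cx)^2+2c^2x^2>0$, and
\[
\breve S-g(S)=e-cQ(2U+Q)-c^2S^3
\]
has mean absolute value $O(n^{-1})$. By (R) and Lemma~1, therefore, both $E|p_T-p_S|$ and $E|p_{\breve T}-p_{g(S)}|$ are $O(n^{-1})$. Since $p_{g(S)}=p_S$, the theorem follows.
\endex

This is Theorem~3 of DKYZ, with convergence in mean in addition. Left-tail $p$-values are handled by changing signs, and the $O_p(n^{-1})$ conclusion passes at once to any approximate $p$-values having that accuracy.

Should one prefer to assume (E) for both pivots and to omit (R), the $O_p(n^{-1})$ conclusion still follows from \eqref{key}. Indeed, to error $O(n^{-1})$,
\[
E(\breve S^k)-E(S^k)=kE\{U^{k-1}(a+cU^2)\},
\]
which equals $a+c$, $0$ and $3a+9c$ for $k=1,2,3$. The approximating functions $G$ and $\breve G$ in (E) thus satisfy $\breve G(x)=G(x)-(a+cx^2)\Phi'(x)+O(n^{-1})$. As $\breve T=T+a+cT^2+O_p(n^{-1})$ and $G'=\Phi'+O(n^{-1/2})$, we obtain $\breve G(\breve T)=G(T)+O_p(n^{-1})$.

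\section{Examples}

The regularity conditions of the two theorems are assumed throughout this section.

Example 1. {\it Signed root statistics.} DiCiccio and Stern (1994b) showed that $R$ has the form \eqref{pivot} with $\varsigma=0$ and $\xi^{rst}=\lambda^{1r}\lambda^{st}+\tfrac12\lambda^{1r}\tau^{st}$. Since $\tau^{s1}=-\lambda^{1s}$, we have $\delta=0$, so $R$ is stable. This is Theorem~1 of DKYZ. Passing to an adjusted profile likelihood changes only $\varsigma$ (DiCiccio and Stern (1994a)), and so affects neither stability nor the $p$-value to second order.

Example 2. {\it Wald and score statistics with observed information.} Let $j=-M''(\hat\psi)$, $w=j^{1/2}(\hat\psi-\psi)$ and $\gamma=j^{-3/2}M'''(\hat\psi)$. Taylor expansion of $M$ about $\hat\psi$ gives
\[
R=w+\tfrac16\gamma w^2+O_p(n^{-1}),\qquad j^{-1/2}M'(\psi)=w+\tfrac12\gamma w^2+O_p(n^{-1}).
\]
In regular models $\gamma$ equals a constant of order $O(n^{-1/2})$, to error $O_p(n^{-1})$. The three pivots therefore differ by constant multiples of $U^2$, that is, by the addition of multiples of $\tau^{rs}$ to $\xi^{rs}$. This leaves $\delta$ unchanged, and it respects \eqref{second} because $\tau^{tu}\lambda_{tu}=-1$. All three are stable and give the same $p$-value to second order.

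Example 3. {\it Wald and score statistics with expected information.} Examples~5 and~7 of DKYZ record that $\xi^{rs1}=\lambda^{1r}\lambda^{1s}$ for the Wald statistic and $\xi^{rs1}=0$ for the score statistic. Hence $\delta=\tau^{rs}\Delta_{rs}$ and $\delta=-\tau^{rs}\Delta_{rs}$, respectively. By \eqref{stable}, conditioning perturbs the two distributions by equal and opposite amounts, and neither pivot is stable unless $\tau^{rs}\Delta_{rs}=O_p(n^{-1})$.

\section{Discussion}

Both conditions of DKYZ have a direct interpretation. The condition for stability says that the linear part of the pivot, after conditional centring, has unit conditional variance to second order. The conditions for uniqueness say that the two pivots rank datasets in nearly the same way. When a stable pivot $T$ and another pivot $\breve T$ satisfy \eqref{first} and \eqref{second}, their values of $\delta$ differ by $O_p(n^{-1})$, so under the hypotheses of both theorems the two conditional and the two unconditional $p$-values all agree to that order.

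The validity of Edgeworth expansions remains a hypothesis in passing from \eqref{moments} to \eqref{stable}, as it is in DKYZ. It is not needed for Theorem~2. We have dealt only with a scalar interest parameter; the third-order results of DKYZ for chi-squared statistics, their Theorems~4 and~5, rest on Bartlett correction and are not reproved here.

\section*{References}
\begin{enumerate}
\item
Bhattacharya, R.\ N.\ and Ghosh, J.\ K.\ (1978). On the validity of the formal Edgeworth expansion. {\it Ann.\ Statist.} {\bf 6}, 434--51.
\item
Cox, D.\ R.\ (1980). Local ancillarity. {\it Biometrika} {\bf 67}, 279--86.
\item
Diaconis, P.\ and Graham, R.\ L.\ (1977). Spearman's footrule as a measure of disarray. {\it J.\ R.\ Statist.\ Soc.}\ B {\bf 39}, 262--8.
\item
DiCiccio, T.\ J., Kuffner, T.\ A., Young, G.\ A.\ and Zaretzki, R.\ (2015). Stability and uniqueness of $p$-values for likelihood-based inference. {\it Statist.\ Sinica} {\bf 25}, 1355--76. Numbering follows arXiv:1503.05890.
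\item
DiCiccio, T.\ J.\ and Stern, S.\ E.\ (1994a). Constructing approximately standard normal pivots from signed roots of adjusted likelihood ratio statistics. {\it Scand.\ J.\ Statist.} {\bf 21}, 447--60.
\item
DiCiccio, T.\ J.\ and Stern, S.\ E.\ (1994b). Frequentist and Bayesian Bartlett correction of test statistics based on adjusted profile likelihoods. {\it J.\ R.\ Statist.\ Soc.}\ B {\bf 56}, 397--408.
\item
Efron, B.\ and Hinkley, D.\ V.\ (1978). Assessing the accuracy of the maximum likelihood estimator: Observed versus expected Fisher information (with discussion). {\it Biometrika} {\bf 65}, 457--87.
\item
Hall, P.\ (1992). On the removal of skewness by transformation. {\it J.\ R.\ Statist.\ Soc.}\ B {\bf 54}, 221--8.
\item
McCullagh, P.\ (1984). Local sufficiency. {\it Biometrika} {\bf 71}, 233--44.
\item
McCullagh, P.\ (1987). {\it Tensor Methods in Statistics}. Chapman \& Hall, London.
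\item
Pierce, D.\ A.\ and Bellio, R.\ (2006). Effects of the reference set on frequentist inferences. {\it Biometrika} {\bf 93}, 425--38.
\item
Severini, T.\ A.\ (1990). Conditional properties of likelihood-based significance tests. {\it Biometrika} {\bf 77}, 343--52.
\item
Severini, T.\ A.\ (2000). {\it Likelihood Methods in Statistics}. Oxford University Press, Oxford.
\item
Skovgaard, I.\ M.\ (1985). A second-order investigation of asymptotic ancillarity. {\it Ann.\ Statist.} {\bf 13}, 534--51.
\end{enumerate}

\end{document}
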